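\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\image}{\mathrm{im}}
\newcommand{\ccd}{\mathrm{cd}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Zen}{\mathrm{Z}}
\newcommand{\triv}{\{1\}}
\newcommand{\baG}{\bar{G}}
\newcommand{\btheta}{\bar{\theta}}

\begin{document}

\title[Splitting over the $\theta$-center]{Splitting of Bloch-Kato profinite groups\\ over the $\theta$-center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Quadrelli and Th.~Weigel proved that a Bloch-Kato profinite group with a cyclotomic $p$-orientation $\theta$ splits over its $\theta$-center, if it has finite cohomological $p$-dimension and satisfies one of three further conditions. We give a short proof which uses cohomology only in degrees one and two. It treats the three cases together, needs no hypothesis on the cohomological dimension, and yields a necessary and sufficient condition for the splitting. We also give an elementary proof of their version of Tits' alternative.
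\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Fix a prime $p$. A {\sl $p$-oriented} profinite group $(G,\theta)$ consists of a profinite group $G$ and a continuous homomorphism $\theta\colon G\to\Z_p^\times$. Write $\Z_p(k)$ for the group $\Z_p$ on which $g\in G$ acts as multiplication by $\theta(g)^k$, and put $\F_p(k)=\Z_p(k)/p$. Following \cite{qw}, the orientation $\theta$ is called {\sl cyclotomic} if reduction modulo $p$,
\begin{equation}\label{eq:cyc}
H^k(U,\Z_p(k)/p^n)\longrightarrow H^k(U,\F_p(k)),
\end{equation}
is onto for all $k,n\geq1$ and all open subgroups $U$ of $G$. The pair $(G,\theta)$ is called {\sl Bloch-Kato} if for all such $U$ the algebra $\bigoplus_{k\geq0}H^k(U,\F_p(k))$ is quadratic, i.e., generated in degree $1$ with defining relations in degree $2$. The motivating examples are absolute Galois groups with their cyclotomic character, which have both properties by the Rost-Voevodsky theorem (cf. \cite[\S2.3]{qw}).

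The {\sl $\theta$-center} of $(G,\theta)$ is
\begin{equation}\label{eq:center}
\Zen_\theta(G)=\{\,z\in O_p(\ker(\theta))\mid gzg^{-1}=z^{\theta(g)}\ \text{for all $g\in G$}\,\},
\end{equation}
where $O_p$ stands for the largest closed normal pro-$p$ subgroup. It is an abelian pro-$p$ group, and each of its closed subgroups is normal in $G$. The quotient $\baG=G/\Zen_\theta(G)$ inherits an orientation $\btheta$, and our subject is the extension
\begin{equation}\label{eq:ses}
\triv\longrightarrow\Zen_\theta(G)\longrightarrow G\longrightarrow\baG\longrightarrow\triv.
\end{equation}

For maximal pro-$p$ Galois groups, the splitting of \eqref{eq:ses} is explained by valuation theory (cf. A.~Engler and J.~Koenigsmann \cite{ek}). The main structure theorem of C.~Quadrelli and Th.~Weigel \cite[Thm.~1.2]{qw} is a group theoretic counterpart. It asserts that \eqref{eq:ses} splits for a cyclotomically $p$-oriented Bloch-Kato profinite group with $\ccd_p(G)<\infty$ in each of the following cases:
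\begin{itemize}
\item[(i)] $G$ is pro-$p$;
\item[(ii)] $\ker(\theta)$ is pro-$p$, i.e., $(G,\theta)$ is an {\sl oriented virtual pro-$p$ group};
\item[(iii)] $\btheta$ is cyclotomic and $(\baG,\btheta)$ is Bloch-Kato.
\end{itemize}
The purpose of this note is to give a simpler proof. It yields the following statement, which contains theirs and does not assume $\ccd_p(G)<\infty$.

\begin{thm}\label{thmA}
For a Bloch-Kato profinite group $(G,\theta)$ with cyclotomic $p$-orientation the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] the extension \eqref{eq:ses} splits;
\item[\textup{(b)}] $\btheta$ is cyclotomic and $(\baG,\btheta)$ is Bloch-Kato;
\item[\textup{(c)}] $\ker(\btheta)$ has no element of order $p$.
\end{itemize}
These conditions are satisfied whenever $\ker(\theta)$ is a pro-$p$ group.
\end{thm}

The proof in \cite{qw} first shows that $\Zen_\theta(G)$ is isolated by means of a Tits alternative, which rests on the theory of uniformly powerful groups. For an isolated subgroup $Z\simeq\Z_p$ of $\Zen_\theta(G)$ it then computes $\ccd_p(G/Z)$ from theorems of J-P.~Serre \cite{ser:cd} and of Th.~Weigel and P.~Zalesski\u{\i} \cite{wz}. A spectral sequence argument in top degree shows that $Z$ is not contained in the Frattini subgroup $\Phi(G)$, and induction on $\ccd_p(G)$ gives (i). Cases (ii) and (iii) require further arguments. The pro-$p$ case goes back to Quadrelli's thesis \cite[Thm.~4.13]{cq:phd}, whose key step also uses finite cohomological dimension, and the later account \cite[\S3]{cq:features} refers to \cite{qw}. We know of no other proof.

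From \cite{cq:phd,qw} we keep the idea of comparing the $\theta$-center with a Frattini subgroup. The dimension theory is replaced by one observation: {\sl if $z\in\Zen_\theta(G)$, then a pro-$p$ subgroup $H$ which is minimal subject to $z\in\Phi(H)$ is procyclic}. So $z$ is a $p^{th}$-power, and this forces a minimal supplement of $\Zen_\theta(G)$ to be a complement when (c) holds. The only external results used are the textbook facts recalled in \S\ref{ss:standard}.

Tits' alternative \cite[Thm.~1.3]{qw}, which extends results of R.~Ware \cite{ware} and Quadrelli \cite{cq:BK}, is thus not needed for the splitting. It has an equally short proof, which we include. Recall that $G$ is {\sl $\theta$-abelian} if $\ker(\theta)$ is torsion free and equal to $\Zen_\theta(G)$.

\begin{thm}\label{thmB}
Let $(G,\theta)$ be a Bloch-Kato pro-$p$ group with cyclotomic $p$-orientation, where $\image(\theta)\subseteq1+4\Z_2$ in case $p=2$. Then $G$ is $\theta$-abelian if, and only if, none of its closed subgroups is a non-abelian free pro-$p$ group.
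\end{thm}

{\small
In \S\ref{s:sub} we extract from the hypotheses the two properties of pro-$p$ subgroups on which the splitting depends. Theorem~\ref{thmA} is proved in \S\ref{s:center}. The proof of Theorem~\ref{thmB}, in \S\ref{s:tits}, is independent of \S\ref{s:center}.}

\section{Closed subgroups of $p$-oriented profinite groups}
\label{s:sub}

From now on subgroups are closed, homomorphisms are continuous, and $\langle\,\cdot\,\rangle$ denotes topological generation. For a pro-$p$ group $H$ we abbreviate $H^k(H,\F_p)$ to $H^k(H)$, so that $H^1(H)=\Hom(H,\F_p)$.

\subsection{Standard facts}
\label{ss:standard}
The Frattini subgroup $\Phi(H)$ of a pro-$p$ group $H$ is the intersection of its maximal open subgroups, i.e., of the kernels of the elements of $H^1(H)$. It is generated by commutators and $p^{th}$-powers, and by squares alone if $p=2$. A set which generates $H$ modulo $\Phi(H)$ generates $H$. A torsion free abelian pro-$p$ group is a direct product of copies of $\Z_p$ (cf. \cite[\S2.8, \S4.3]{rz}). We also need the following.

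\begin{fact}\label{fact:std}
Let $G$ be a profinite group, and let $M$ be a finite discrete $G$-module.
\begin{itemize}
\item[\textup{(a)}] If $(H_i)$ is a downward directed family of subgroups of $G$ with intersection $H$, then $H^k(H,M)=\varinjlim_iH^k(H_i,M)$ \textup{(cf. \cite[\S I.2.2]{ser:gal})}.
\item[\textup{(b)}] Extensions of $G$ by $M$ are classified by $H^2(G,M)$. If $M$ is a $p$-group, restriction to a Sylow pro-$p$ subgroup is injective on $H^2(G,M)$. So an extension splits if it splits over that subgroup \textup{(cf. \cite[\S\S I.2.3--2.4]{ser:gal})}.
\item[\textup{(c)}] A pro-$p$ group $H$ is free if, and only if, $H^2(H)=0$ \textup{(cf. \cite[\S\S I.4.1--4.2]{ser:gal})}.
\end{itemize}
\end{fact}

\subsection{Pro-$p$ subgroups}

\begin{lem}\label{lem:sub}
Let $(G,\theta)$ be Bloch-Kato with $\theta$ cyclotomic. Then the same holds for $(H,\theta\vert_H)$, for every subgroup $H$ of $G$. If $H$ is pro-$p$, then
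\begin{itemize}
\item[\textup{(a)}] $H^2(H)$ is spanned by cup-products of elements of $H^1(H)$;
\item[\textup{(b)}] $H^{\ab}$ is torsion free, provided $H\subseteq\ker(\theta)$.
\end{itemize}
In particular, $\ker(\theta)$ has no element of order $p$.
\end{lem}

\begin{proof}
Every subgroup of $G$ is the intersection of the open subgroups containing it. Direct limits are exact and commute with tensor products, so they preserve surjectivity of maps and quadraticity of algebras. Hence Fact~\ref{fact:std}(a) gives the first assertion. Since a pro-$p$ group acts trivially on $\F_p(k)$, (a) follows.

In (b), the case $k=1$ of \eqref{eq:cyc} says that every element of order $p$ in $X=\Hom(H,\Q_p/\Z_p)$ is divisible by all powers of $p$. If $\xi\in X$ has order $p^{m+1}$, write $p^m\xi=p^{m+1}\eta$. Then $\xi-p\eta$ has smaller order, and by induction $\xi\in pX$. Thus $X$ is divisible, and its Pontryagin dual $H^{\ab}$ is torsion free. The last assertion is (b) for finite cyclic $H$.
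\end{proof}

Pro-$p$ groups all of whose subgroups have torsion free abelianization were introduced by T.~W\"urfel \cite{wurfel}.

\section{The $\theta$-center}
\label{s:center}

\subsection{Frattini subgroups}
The Bloch-Kato property enters through the following lemma, which does not involve the orientation.

\begin{lem}\label{lem:descent}
Let $H$ be a pro-$p$ group such that $H^2(H)$ is spanned by cup-products of elements of $H^1(H)$. Let $K$ be a normal subgroup with $H/K\simeq\Z_p$, and let $z\in K$ be such that $\langle z\rangle$ is normal in $H$. If $z\in\Phi(H)$, then $z\in\Phi(K)$.
\end{lem}

\begin{proof}
Write $H=K\rtimes\langle g\rangle$ with $\langle g\rangle\simeq\Z_p$, and put $T=\langle z\rangle\rtimes\langle g\rangle$. Every element of $H^1(H)$ vanishes on $z$, so its restriction to $T$ is inflated from $T/\langle z\rangle\simeq\Z_p$. As $H^2(\Z_p)=0$, all cup-products of such elements restrict to zero in $H^2(T)$. Hence every central extension of $H$ by $\F_p$ splits over $T$.

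Suppose that $z\notin\Phi(K)$, and choose $\alpha\in H^1(K)$ with $\alpha(z)=1$. Let $g$ act on $K\times\F_p$ by the automorphism
\begin{equation}\label{eq:action}
(k,a)\longmapsto(gkg^{-1},\,a+\alpha(k)).
\end{equation}
This defines a continuous action of $\langle g\rangle$. Indeed, if $L\subseteq\ker(\alpha)$ is open in $K$ and normal in $H$, then the induced automorphism of $K/L\times\F_p$ has $p$-power order, since it fixes $\F_p$ and has $p$-power order on the quotient $K/L$. Therefore $(K\times\F_p)\rtimes\langle g\rangle$ is a central extension of $H$ by $\F_p$, and it has a homomorphic section $s$ over $T$.

Write $s(z)=(z,a)$ and $gzg^{-1}=z^\lambda$, where $\lambda\in1+p\Z_p$ as $H$ is pro-$p$. Since $s(g)$ differs from $g$ by a central element,
\[
(z^\lambda,a+1)=s(g)s(z)s(g)^{-1}=s(z)^\lambda=(z^\lambda,a),
\]
which is absurd.
\end{proof}

For the rest of this section $(G,\theta)$ is a Bloch-Kato profinite group with cyclotomic $p$-orientation.

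\begin{prop}\label{prop:root}
Let $P$ be a pro-$p$ subgroup of $G$, and let $z\in\Zen_\theta(G)\cap\Phi(P)$. Then $z=x^p$ for some $x\in P\cap\ker(\theta)$.
\end{prop}

\begin{proof}
Consider the subgroups $H\subseteq P$ with $z\in\Phi(H)$. The intersection of a chain of such subgroups is again one, because each of its homomorphisms to $\F_p$ extends to a member of the chain (Fact~\ref{fact:std}(a)) and hence vanishes on $z$. By Zorn's lemma we may choose $H$ minimal. The kernel $K$ of a non-zero homomorphism $H\to\Z_p$ is a proper subgroup with $H/K\simeq\Z_p$. By Lemmas~\ref{lem:sub}(a) and \ref{lem:descent} and minimality, it cannot contain $z$. In other words,
\begin{equation}\label{eq:inj}
\Hom(H,\Z_p)\longrightarrow\Z_p,\quad\psi\longmapsto\psi(z),\qquad\text{is injective.}
\end{equation}

Suppose that $\theta(H)\neq\triv$. For $\psi\in\Hom(H,\Z_p)$ and all $g\in H$ one has $\psi(z)=\psi(gzg^{-1})=\theta(g)\psi(z)$, whence $\psi(z)=0$. So $\Hom(H,\Z_p)=0$ by \eqref{eq:inj}. As $\Z_p^\times$ is the product of $\Z_p$ and a group of order $p-1$ (of order $2$ if $p=2$), this forces $p=2$ and $\theta(H)=\{\pm1\}$. Put $N=H\cap\ker(\theta)$. By Lemma~\ref{lem:sub}(b), $N^{\ab}$ is a product of copies of $\Z_2$, so the transfer $H\to N^{\ab}$ is trivial. Since $N$ has index $2$, the transfer maps each $g\in H\smallsetminus N$ to the class of $g^2$. Thus $\Phi(N)$ contains the square of every element of $H$, and $z\in\Phi(H)\subseteq\Phi(N)$, contrary to minimality.

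Hence $H\subseteq\ker(\theta)$, and $H^{\ab}$ is a product of copies of $\Z_p$. By \eqref{eq:inj} there is at most one factor. So $H$ is procyclic, and $\Phi(H)$ consists of $p^{th}$-powers of elements of $H$.
\end{proof}

\subsection{Complements}

\begin{prop}\label{prop:split}
Let $Z$ be a subgroup of $\Zen_\theta(G)$ such that $\ker(\theta)/Z$ has no element of order $p$. Then $Z$ has a complement in $G$.
\end{prop}

\begin{proof}
By compactness and Zorn's lemma there is a subgroup $C$ which is minimal subject to $CZ=G$. Suppose that $A=C\cap Z$ is non-trivial, and let $B$ be an open subgroup of index $p$ in $A$. Both $A$ and $B$ are normal in $G$. Let $P$ be a Sylow pro-$p$ subgroup of $C$; it contains $A$.

By minimality of $C$, the group $A/B$ has no complement in $C/B$. By Fact~\ref{fact:std}(b) it has none in $P/B$. Having order $p$, it therefore lies in every maximal open subgroup of $P/B$, i.e., $A\subseteq\Phi(P)B$. So there exists $z\in A\cap\Phi(P)$ with $z\notin B$. By Proposition~\ref{prop:root}, $z=x^p$ with $x\in C\cap\ker(\theta)$. The hypothesis on $Z$ gives $x\in Z$. Thus $x\in A$ and $z=x^p\in B$, a contradiction. Hence $C\cap Z=\triv$.
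\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If (a) holds, then $(\baG,\btheta)$ is isomorphic to a subgroup of $G$ with the restricted orientation, and Lemma~\ref{lem:sub} gives (b). The last assertion of that lemma, applied to $(\baG,\btheta)$, shows that (b) implies (c). Proposition~\ref{prop:split} for $Z=\Zen_\theta(G)$ shows that (c) implies (a).

It remains to check (c) when $\ker(\theta)$ is pro-$p$. In this case $p^{th}$-roots in $\ker(\theta)$ are unique. Indeed, let $u,v\in\ker(\theta)$ satisfy $u^p=v^p$, and put $H=\langle u,v\rangle$. By Lemma~\ref{lem:sub}(b), $u$ and $v$ have the same image in $H^{\ab}$. So $H$ is procyclic, $H=H^{\ab}$, and $u=v$. Now let $x\in\ker(\theta)$ with $x^p\in\Zen_\theta(G)$. For every $g\in G$ one has
\[
(gxg^{-1})^p=gx^pg^{-1}=(x^{\theta(g)})^p,
\]
hence $gxg^{-1}=x^{\theta(g)}$. Thus $x\in\Zen_\theta(G)$, which proves (c).
\end{proof}

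\begin{rem}
Several of the devices above are known. The extension defined by \eqref{eq:action} is an explicit form of the map $H^1(H/K,H^1(K))\to H^2(H)$ in the Wang sequence. The use of maps onto $\Z_p$ in Proposition~\ref{prop:root}, with its exceptional case for $p=2$, parallels G.~Whaples' theorem on the existence of $\Z_p$-extensions of fields \cite{whaples}. Minimal supplements are a standard tool in the theory of Frattini covers, and the passage to a Sylow subgroup is due to W.~Gasch\"utz \cite{gaschutz}. For pro-$p$ groups with $p$ odd or $\image(\theta)\subseteq1+4\Z_2$, condition (c) is proved in \cite[Prop.~7.9]{qw} and \cite[Thm.~1.1]{cq:features}. I.~Snopce and S.~Tanushevski establish uniqueness of roots, and isolation of the maximal abelian normal subgroup, for all Frattini-injective pro-$p$ groups \cite[Cor.~2.3, Thm.~1.4]{st}.
\end{rem}

\begin{ex}
The conditions of Theorem~\ref{thmA} can fail if $\ker(\theta)$ is not pro-$p$. Let $\ell\equiv1\bmod p$ be a prime, and let $G=\Z_\ell\rtimes\Z_p$, where a generator of $\Z_p$ acts as a primitive $p^{th}$-root of unity in $\Z_\ell$. Since $\ccd_p(G)=1$, the trivial orientation $\theta$ is cyclotomic and $(G,\theta)$ is Bloch-Kato. Here $\Zen_\theta(G)=p\Z_p$, and $\baG=\Z_\ell\rtimes\Z/p\Z$ has elements of order $p$. As $G$ is torsion free, this also shows that \cite[Cor.~7.10]{qw}, on isolation in the profinite case, needs an additional hypothesis.
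\end{ex}

\section{Tits' alternative}
\label{s:tits}

As in \cite{cq:BK}, we examine subgroups with two generators. A direct computation with cochains takes the place of the theory of powerful groups.

\begin{prop}\label{prop:2gen}
Let $(G,\theta)$ be as in Theorem~\ref{thmB}, and let $x\in\ker(\theta)$ and $g\in G$. Then $gxg^{-1}=x^{\theta(g)}$, or $H=\langle x,g\rangle$ is a free pro-$p$ group of rank $2$.
\end{prop}

\begin{proof}
We may assume $x\neq1$. Note that $\image(\theta)$ is torsion free. If $H$ is procyclic, then $\langle x\rangle$ is open in $H$, so $\theta(H)$ is trivial and the identity holds. Otherwise $x,g$ give a basis of $H/\Phi(H)$. Let $\chi,\psi\in H^1(H)$ be the dual basis, and let $K$ be the normal closure of $x$ in $H$. The procyclic group $H/K$ is infinite: it maps onto $\theta(H)$, and if $\theta(H)$ is trivial, then $H^{\ab}$ is free on $x,g$ by Lemma~\ref{lem:sub}(b). Hence $H=K\rtimes\langle g\rangle$ with $\langle g\rangle\simeq\Z_p$.

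\smallskip
\noindent
Case I: $\chi\vert_K$ spans $H^1(K)$. Then $K=\langle x\rangle$, so $gx=x^\lambda g$ for some $\lambda\in\Z_p$. For each $n\geq1$, Lemma~\ref{lem:sub} provides a $1$-cocycle $c\colon H\to\Z_p(1)/p^n$ lifting $\chi$. Applying $c$ to this relation gives
\[
c(g)+\theta(g)c(x)=\lambda c(x)+c(g).
\]
Since $c(x)$ is a unit and $n$ is arbitrary, $\lambda=\theta(g)$.

\smallskip
\noindent
Case II: $H^1(K)/\F_p\chi\vert_K\neq0$. The pro-$p$ group $\langle g\rangle$ fixes a non-zero vector of this discrete module. So there are $\alpha\in H^1(K)\smallsetminus\F_p\chi\vert_K$ and $\mu\in\F_p$ such that
\[
\alpha(gkg^{-1})=\alpha(k)+\mu\chi(k)\qquad\text{for all $k\in K$}.
\]
If $\mu=0$, then $\alpha-\alpha(x)\chi\vert_K$ is $H$-invariant and vanishes on $x$, hence on $K$, which is excluded. After rescaling $\alpha$ we have $\mu=1$, and then $\alpha(g^tkg^{-t})=\alpha(k)+t\chi(k)$ for all $t\in\Z_p$. Consequently the function $f\colon H\to\F_p$, $f(kg^t)=\alpha(k)$, satisfies
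\[
f(hh')=f(h)+f(h')+\psi(h)\chi(h')\qquad\text{for all $h,h'\in H$},
\]
i.e., $\psi\cup\chi=0$. Moreover $\chi\cup\chi=\psi\cup\psi=0$. For $p$ odd this is anti-commutativity. For $p=2$ the square of a class in $H^1(H)$ is the obstruction to lifting it to the trivial module $\Z/4\Z=\Z_2(1)/4$, and it vanishes as $\theta\vert_H$ is cyclotomic. Thus $H^2(H)=0$ by Lemma~\ref{lem:sub}(a), and $H$ is free by Fact~\ref{fact:std}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $G$ has no non-abelian free pro-$p$ subgroup, then $\ker(\theta)=\Zen_\theta(G)$ by Proposition~\ref{prop:2gen}, and this group is torsion free by Lemma~\ref{lem:sub}. Conversely, a $\theta$-abelian group is metabelian, and so has no such subgroup.
\end{proof}

\begin{rem}
Propositions~\ref{prop:split} and \ref{prop:2gen} use the surjectivity of \eqref{eq:cyc} only for $k=1$, and the Bloch-Kato property only through Lemma~\ref{lem:sub}(a). Quadrelli has asked whether the first of these conditions alone implies the splitting for pro-$p$ groups (cf. \cite[Question~3.8]{cq:features}). The arguments above do not decide this.
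\end{rem}

\end{document}
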